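\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sV}{\mathsf{V}}
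\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Counting simple knots]{Counting simple knots by the height of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every \(g\ge1\), we prove that the number of simple \((4k+1)\)-knots whose
Alexander polynomial is squarefree of degree \(2g\), with coefficients bounded
by \(X\), has order of magnitude \(X^{2g-1/2}/\log X\). Miller asked how this
number grows. For \(g=1\) she predicted the answer and proved the upper bound
\(o(X^{3/2})\), and Miller and Xiao later counted the genus one knots whose
Alexander polynomial has prime leading coefficient. Our proof bounds the number
of knots with a given polynomial by an Euler product of local densities, with a
saving from the prime factors of the leading coefficient, and then averages
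over that coefficient. As an application of the method, we extend the
asymptotic formula of Miller and Xiao to every genus. We also show that, for
almost all of the knots counted, every zero of the Alexander polynomial lies on
the unit circle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}
Fix \(k\ge1\). An oriented knot \(S^{4k+1}\subset S^{4k+3}\) is \emph{simple} if
its complement has the homotopy groups of a circle in degrees at most \(2k\).
Levine \cite{Levine} showed that simple knots correspond bijectively to
\(S\)-equivalence classes of \emph{Seifert matrices}, that is, of square integer
matrices \(P\) with \(\det(P-P^{\mathsf t})=1\). The same classes describe the
Alexander modules and Blanchfield pairings of classical knots
\cite{Trotter}. Every nontrivial class contains a nonsingular matrix \(P\). If
\(P\) has size \(2g\), then \(g\) is the genus of the simple knot, and its
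Alexander polynomial is
\begin{equation}\label{eq:alexander}
\Delta(t)=\det(tP-P^{\mathsf t})=\sum_{i=0}^g a_i\,t^{g-i}(1-t)^{2i},
\qquad a_0=1.
\end{equation}
The integers \(a_i\) are the coefficients of the Conway polynomial, and
\(a_g=\det P\) is the leading coefficient of \(\Delta\).

Bayer and Michel \cite{BayerMichel} proved that only finitely many simple knots
share a squarefree Alexander polynomial. Miller \cite[\S1.1]{Miller} asked, for
each \(g\), how the number of simple knots with squarefree Alexander polynomial
of degree \(2g\) grows with the size of the coefficients. For \(g=1\) this number
is the sum, over \(0<|m|\le X\), of the number of
\(\mathrm{SL}_2(\Z[1/m])\)-classes of binary quadratic forms of discriminant
\(1-4m\). Over \(\Z\), Gauss's average of class numbers would give the order
\(X^{3/2}\). The difficulty is that the ring \(\Z[1/m]\) moves with the
discriminant.

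\subsection{Main results}
We allow a range of heights. Let \(\bX=(X_1,\dots,X_g)\) be a tuple of positive
real numbers, and put \(X_0=1\) and \(X=X_g\). Call \(\bX\) \emph{admissible} if
\[
\frac{X_1}{X_0}\ge\frac{X_2}{X_1}\ge\dots\ge\frac{X_g}{X_{g-1}}\ge1.
\]
The naive height \(X_i=X\) and the weighted height \(X_i=X^{i/g}\) are both
admissible. Let \(N(\bX)\) be the number of simple \((4k+1)\)-knots whose
Alexander polynomial is squarefree of degree \(2g\) and satisfies
\(|a_i|\le X_i\) for all \(i\). Set
\[
\sV(\bX):=(X_1\cdots X_{g-1})^2X^{3/2}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let \(g\ge1\). For every admissible \(\bX\) with \(X\) sufficiently large in terms
of \(g\), one has
\[
N(\bX)\asymp_g\frac{\sV(\bX)}{\log X}.
\]
In particular, the number of simple \((4k+1)\)-knots whose Alexander polynomial
is squarefree of degree \(2g\), with all coefficients in \([-X,X]\), is
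\(\asymp_g X^{2g-1/2}/\log X\).
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper}. The lower bound comes from
the knots with prime leading coefficient, which we can count asymptotically. For
\(a=(a_1,\dots,a_g)\), put
\[
F(W)=W^g+a_1W^{g-1}+\dots+a_g,
\qquad
D(F)=\bigl|4^gF(-\tfrac14)\disc F\bigr|.
\]
Let \(\Omega(\bX)\) be the set of \(a\in\R^g\) with \(|a_i|\le X_i\) for which \(F\)
has \(g\) distinct real roots less than \(-1/4\). Let \(\nu_p\) be the proportion
of invertible matrices among the \(2g\times2g\) matrices \(P\) over \(\F_p\) for
which \(P-P^{\mathsf t}\) is the standard symplectic matrix.

\begin{theorem}\label{thm:prime}
Let \(N^{\mathrm{pr}}(\bX)\) be the number of knots counted by \(N(\bX)\) for which
\(|a_g|\) is prime. As \(X\to\infty\), uniformly in admissible \(\bX\),
\[
N^{\mathrm{pr}}(\bX)\sim
\frac{2}{\pi^g}\prod_{i=1}^g\zeta(2i)\prod_p\frac{\nu_p}{1-p^{-1}}
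\cdot\frac1{\log X}\int_{\Omega(\bX)}\sqrt{D(F)}\,da.
\]
The product over \(p\) converges to a positive number, and the integral is
\(\asymp_g\sV(\bX)\).
\end{theorem}

Theorem~\ref{thm:prime} is proved in Section~\ref{sec:prime}. Together with the
proof of the upper bound, it describes the Alexander polynomial of a typical
simple knot.

\begin{corollary}\label{cor:typical}
Among the knots counted by \(N(\bX)\), for large \(X\):
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item the proportion for which \(\Delta\) has a zero off the unit circle is
\(O_g(1/\log X)\);
\item for \(0<\eta\le1/20\), the proportion for which \(a_g\) has a prime factor
\(p\le X^\eta\) is \(O_g(\eta\log(1/\eta))\).
\end{enumerate}
\end{corollary}

\subsection{Previous work}
Miller's thesis \cite{MillerThesis} relates Seifert matrices to integral orbits
in the adjoint representation of \(\Sp_{2g}\). In \cite{Miller} she treats genus
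one. Her heuristics predict that the total has order \(X^{3/2}/\log X\) and is
dominated by prime \(m\). She bounds the contribution of prime \(m\) by
\(O(X^{3/2}/\log X)\), and the total by \(o(X^{3/2})\), without a rate. She also
expects her bounds for prime \(m\) to extend to higher genus, and notes that
nonmaximal orders may cause difficulties there.

Miller and Xiao \cite{MillerXiao} proved the case \(g=1\) of
Theorem~\ref{thm:prime} for positive primes, with an explicit error term. This
gives the lower bound of Theorem~\ref{thm:main} in genus one. To our knowledge,
the upper bound is new in every genus, and the lower bound and
Theorem~\ref{thm:prime} are new for \(g\ge2\).

Several of our tools come from other settings. Class number formulas in terms of
local densities of matrices appear in work of Gekeler \cite{Gekeler} and of
Achter--Altu\u{g}--Garcia--Gordon \cite{AAGG}. The use of small split primes to
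produce many distinct ideal classes goes back to Boyd--Kisilevsky \cite{BK} and
Ellenberg--Venkatesh \cite{EV}. Averaging a congruence count over coefficients in
which the congruence is linear is used for quadratic orders in \cite{MillerXiao}
and for cubic orders by Deng--Espinosa \cite[\S10]{DE}. Our large sieve follows
the duality argument of Duke--Kowalski \cite{DK}. Much more general estimates for
Artin \(L\)-functions are due to Lemke Oliver--Thorner--Zaman \cite{LOTZ}.

\subsection{Sketch of the proof}
A Seifert matrix is a self-dual lattice over the order
\(\Z[z]=\Z[Z]/(F(Z^2-Z))\). The lattice need not be invertible. Such lattices
fall into genera, each of which is a class set of a norm-one torus. The sum over
all genera is governed by \(\sqrt{D(F)}\) times a product \(\CL(F)\) of local
densities. A theorem of Cluckers--Glazer--Hendel bounds these densities
uniformly, so we never have to classify lattices over nonmaximal orders.

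Passing to \(S\)-equivalence amounts to inverting \(w=z^2-z\). Each prime
\(p\mid a_g\) then gives an ideal class that acts trivially on knots. For \(g=1\)
these are the classes described in \cite{Miller}. For almost all \(F\), every
rational point of the torus other than \(\pm1\) has height \(\gg\log X\)
(Lemma~\ref{lem:height}). Hence each such \(p\) saves a factor \(\log p/\log X\)
(Proposition~\ref{prop:pointwise}). The two smallest prime factors of \(a_g\)
together save \(1/\log X\) on average.

To carry out the average without loss, we replace \(\CL(F)\) by a very short Euler
product (Proposition~\ref{prop:short}). To first order its factors count roots
of polynomials modulo \(p\). The condition of being a root is linear in \(a_g\), so
these factors have mean \(1+O(p^{-2})\), and a sieve finishes the upper bound.
When \(a_g\) is prime, \(S\)-equivalence is the same as congruence, and the same
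analysis gives an asymptotic formula.

Section~\ref{sec:lattices} sets up the lattices, and Section~\ref{sec:local}
studies the local densities. Section~\ref{sec:torus} treats a single polynomial.
Section~\ref{sec:euler} shortens the Euler products, and
Sections~\ref{sec:upper} and~\ref{sec:prime} sum over \(F\).

\subsection{Further directions}
We do not obtain an asymptotic formula for \(N(\bX)\) itself. The heuristics of
\cite{Miller} suggest that \(N(\bX)\sim N^{\mathrm{pr}}(\bX)\). By
Corollary~\ref{cor:typical}, what remains is the case in which all zeros of
\(\Delta\) lie on the unit circle and \(a_g\) is a product of boundedly many large
primes. In genus one, one would need to know that the order of the class of
\(p_1x^2+xy+p_2y^2\) tends to infinity for almost all pairs of primes of comparable
logarithmic size. Our height argument does not show this. We also leave aside
knots of dimension \(4k+3\), for which the symplectic group is replaced by an
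orthogonal group.

\section{Seifert lattices and normalizations}\label{sec:lattices}

Throughout, \(\bX\) is admissible and \(X\) is large. Implied constants depend only
on \(g\) unless indicated otherwise. Some are ineffective, because we use Siegel's
theorem. Admissibility gives \(X^{1/g}\le X_1\le\dots\le X_g=X\). We identify \(a\)
with \(F\), write \(m=a_g\), and let \(\CB\) be the set of integral \(F\) with
\(|a_i|\le X_i\). Thus \(\#\CB\asymp X_1\cdots X_g\).

\subsection{Lattices and \(S\)-equivalence}

\begin{definition}
A \emph{Seifert lattice} over \(\Z\), \(\Z_p\), or a field is a free module
\(\Lambda\) of rank \(2g\) with a unimodular alternating form \(\omega\) and an
endomorphism \(z\) such that \(\omega(zx,y)=\omega(x,(1-z)y)\).
\end{definition}

A Seifert matrix \(P\) gives the form with matrix \(J=P-P^{\mathsf t}\) and the
endomorphism \(z=J^{-1}P\). Conversely, \(P\) is the matrix of \(\omega(x,zy)\).
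Congruence classes of Seifert matrices therefore correspond to isomorphism
classes of Seifert lattices over \(\Z\). Since \(tP-P^{\mathsf t}=J(1-(1-t)z)\),
equation \eqref{eq:alexander} says that the characteristic polynomial of \(z\) is
\[
f(Z):=F(Z^2-Z).
\]
We then say that the lattice \emph{belongs to} \(F\).

Write the roots of \(f\) as \(z_i,1-z_i\), for \(1\le i\le g\). The roots of \(F\) are
\(w_i=z_i^2-z_i\). Put
\begin{equation}\label{eq:A}
A(F):=\prod_{i=1}^g(2z_i-1)^2=\prod_{i=1}^g(1+4w_i)=\sum_{i=0}^g(-4)^ia_i.
\end{equation}
Then \(D(F)=|A(F)\disc F|\) and \(\disc f=A(F)(\disc F)^2\). For integral \(F\) the
number \(A(F)\) is odd. Hence \(\Delta\) is squarefree of degree \(2g\) exactly when
\(m\disc F\ne0\). We call such \(F\) \emph{nondegenerate}, and denote by \(N(F)\) the
number of knots with the corresponding Alexander polynomial. For other \(F\) we
set \(N(F)=0\). Thus \(N(\bX)=\sum_{F\in\CB}N(F)\).

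For nondegenerate \(F\), define the \'etale algebras
\[
K=\Q[z]=\Q[Z]/(f),\qquad E=\Q[w]\subset K,\qquad w=z^2-z.
\]
The involution \(\bar z=1-z\) of \(K\) has fixed algebra \(E\). Let \(T\) be the
\(\Q\)-torus of elements \(\beta\) of \(K\) with \(\beta\bar\beta=1\). Let \(r(F)\) be
the number of archimedean places of \(E\) that split in \(K\). The zeros of
\(\Delta\) are the numbers \(1-1/\xi\) with \(f(\xi)=0\). So \(r(F)=0\) if and only if
all \(w_i\) are real and less than \(-1/4\), if and only if all zeros of \(\Delta\)
lie on the unit circle.

If \(\Lambda\) belongs to \(F\), then \(V=\Lambda\otimes\Q\) is free of rank one over
\(K\). After a choice of generator,
\begin{equation}\label{eq:kappa}
\omega(x,y)=\Tr_{K/\Q}\bigl(\kappa x\bar y/f'(z)\bigr),\qquad\kappa\in E^\times,
\end{equation}
because \(\overline{f'(z)}=-f'(z)\). The Seifert lattices over \(\Q\) belonging to
\(F\) are thus classified by \(\kappa\in E^\times/\Nm K^\times\), and each has
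automorphism group \(T(\Q)\). The same holds over \(\R\) and \(\Q_p\).

The Alexander module is \(\Lambda[w^{-1}]\subset V\), with \(t\) acting as
\(1-z^{-1}\). We use the following criterion.

\begin{theorem}[Trotter \cite{Trotter}]\label{thm:trotter}
Two nonsingular Seifert matrices, with lattices \(\Lambda\) and \(\Lambda'\), are
\(S\)-equivalent if and only if there is an isomorphism
\(\Lambda\otimes\Q\to\Lambda'\otimes\Q\) that respects \(\omega\) and \(z\) and maps
\(\Lambda[w^{-1}]\) onto \(\Lambda'[w^{-1}]\).
\end{theorem}

Let \(\mathfrak q\) be a prime of \(E\) dividing \(w\). Since \(Z^2-Z-w\) has the
distinct roots \(0,1\) modulo \(\mathfrak q\), this prime splits in \(K\). Choose
\(\pi_{\mathfrak q}\in T(\A_f)\) with valuations \(1\) and \(-1\) at the two primes
above \(\mathfrak q\), and with component \(1\) elsewhere. The group \(T(\A_f)\) acts
on the Seifert lattices in \(V\) through their completions \(\Lambda_p\).

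\begin{lemma}\label{lem:S-equivalence}
Let \(\Lambda\) belong to a nondegenerate \(F\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If \(\mathfrak q\mid w\), then \(\pi_{\mathfrak q}\Lambda\) is \(S\)-equivalent
to \(\Lambda\).
\item If \(|m|\) is prime, then every lattice belonging to \(F\) that is
\(S\)-equivalent to \(\Lambda\) is isomorphic to \(\Lambda\).
\end{enumerate}
\end{lemma}

\begin{proof}
Hensel's lemma gives an orthogonal decomposition
\(\Lambda_p=\Lambda_p^0\oplus\Lambda_p^1\), where \(w\) is topologically nilpotent on
\(\Lambda_p^0\) and invertible on \(\Lambda_p^1\). The first summand vanishes for
\(p\nmid m\). We have
\[
\Lambda_p[w^{-1}]=(\Lambda_p^0\otimes\Q_p)\oplus\Lambda_p^1.
\]
Two lattices in \(V\) therefore give the same module \(\Lambda[w^{-1}]\) exactly when
they have the same summands \(\Lambda_p^1\). The element \(\pi_{\mathfrak q}\) acts
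trivially on these summands, which proves (i).

For (ii), let \(|m|=p\). By Theorem~\ref{thm:trotter} we may assume that the second
lattice \(\Lambda'\) lies in \(V\) and differs from \(\Lambda\) only in the summand
\(\Lambda_p^0\). The factor of \(F\) over \(\Z_p\) that reduces to a power of \(W\) is
Eisenstein. It defines a discrete valuation ring \(O\) with uniformizer \(w\), and
\(\Z_p[z]\) acts on \(\Lambda_p^0\) through \(O\times O\). Self-duality forces
\(\Lambda_p^{\prime\,0}=(w^j,w^{-j})\Lambda_p^0\) for some \(j\in\Z\). The element
\(z/\bar z\in T(\Q)\) has valuations \(\pm(1,-1)\) on this summand and preserves all
the other summands. Hence \(\Lambda'=(z/\bar z)^{\pm j}\Lambda\).
\end{proof}

Part (ii) goes back to Trotter \cite{Trotter}.

\subsection{The size of the discriminant}

\begin{lemma}\label{lem:size}
If \(a\in\R^g\) and \(|a_i|\le X_i\) for all \(i\), then
\(\sqrt{D(F)}\ll X_1\cdots X_{g-1}X^{1/2}\asymp\sV(\bX)/\#\CB\). Moreover,
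\(\int_{\Omega(\bX)}\sqrt{D(F)}\,da\asymp\sV(\bX)\).
\end{lemma}

\begin{proof}
Put \(q_j=X_j/X_{j-1}\), and order the roots so that \(|w_1|\ge\dots\ge|w_g|\).
Landau's inequality for the Mahler measure and admissibility give
\[
\prod_i\max(|w_i|,q_j)\le\sum_i|a_i|q_j^{g-i}\ll X_jq_j^{g-j}.
\]
Thus \(|w_1\cdots w_j|\ll X_j\), and
\(|\disc F|^{1/2}\ll\prod_i|w_i|^{g-i}\ll X_1\cdots X_{g-1}\). Also \(A(F)\ll X\) by
\eqref{eq:A}. This proves the upper bounds.

For the lower bound, put \(b_j=\max(200^{-g^2-j}q_j,\,200^{g-j+1})\). Then
\(b_j\asymp q_j\), \(b_j\ge200b_{j+1}\), and \(200\le b_j\le200^gq_j\). As
\(q_1\ge X^{1/g}\) is large, \(b_1=200^{-g^2-1}q_1\), so \(2b_1\cdots b_j\le X_j\).
Consider the region \(b_1\cdots b_j\le a_j\le2b_1\cdots b_j\), which has volume
\(\asymp X_1\cdots X_g\). Set \(b_0=\infty\) and \(b_{g+1}=0\). If \(s>0\) and
\(10b_{j+1}\le s\le b_j/10\), then
\[
a_is^{g-i}\le2\cdot10^{-|i-j|}a_js^{g-j}\qquad(i\ne j),
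\]
so \(F(-s)\) has sign \((-1)^{g-j}\). Hence \(F\) has a root \(w_j\) in each interval
\((-10b_j,-b_j/10)\). The region therefore lies in \(\Omega(\bX)\). On it we have
\(|w_j|\asymp q_j\), \(|w_j|\ge2|w_{j+1}|\), and \(|w_g|\ge20\), so
\(\sqrt{D(F)}\asymp X_1\cdots X_{g-1}X^{1/2}\).
\end{proof}

\section{Local densities}\label{sec:local}

In this section we express the mass of all Seifert lattices over \(\Z_p\) as a
density, and we estimate that density uniformly in \(F\).

Let \(J\) be the standard symplectic matrix, \(G=\Sp(J)\), and
\(n=\dim G=g(2g+1)\). Let \(\CS\) be the \(\Z\)-scheme of matrices \(z=J^{-1}P\) with
\(P-P^{\mathsf t}=J\). It is a translate of \(\mathfrak g=\operatorname{Lie}G\), and
\(G\) acts on it by conjugation. Let \(\varphi\) be the morphism from \(\CS\) to
affine \(g\)-space given by \(z\mapsto F\). The \(G(\Z_p)\)-orbits on
\(\varphi^{-1}(F)(\Z_p)\) are the classes of Seifert lattices over \(\Z_p\) belonging
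to \(F\). For a generator \(d\gamma\) of the invariant top forms on \(G\) over \(\Z\),
the volume of \(G(\Z_p)\) is
\[
\mathfrak v_p=p^{-n}\#G(\F_p)=\prod_{i=1}^g(1-p^{-2i}).
\]

Over \(\Q\), the translation \(z\mapsto z-\frac12\) identifies \(\varphi\) with the
adjoint quotient of \(\mathfrak g\). By theorems of Kostant and Hesselink, this map
is flat and its fibers have rational singularities (see \cite[\S1.4.4]{AA}). For
such a morphism, \cite[Theorem~A]{CGH} gives the following. For every prime \(p\),
the image under \(\varphi\) of the Haar probability measure on \(\CS(\Z_p)\) has a
continuous density \(\sigma_p\) on \(\Z_p^g\), and
\begin{equation}\label{eq:CGH}
\sigma_p(F)=p^{g-n}\,\#\varphi^{-1}(F)(\F_p)+O(p^{-1})
\end{equation}
uniformly in \(p\) and \(F\).

For nondegenerate \(F\), the group \(T(\R)\) is a product of copies of \(S^1\),
\(\R^\times\), and \(\C^\times\), with \(r(F)\) noncompact factors. Its \emph{standard
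measure} is the product of the measures \(d\theta\), \(dx/|x|\), and
\(|d\zeta\wedge d\bar\zeta|/|\zeta|^2\) on these factors.

\begin{lemma}\label{lem:local-mass}
Let \(F\) be nondegenerate. There is an invariant top form \(\varpi\) on \(T\), defined
over \(\Q\), with the following properties. The measure
\(\mu_\infty=|\varpi|_\infty\) is \(D(F)^{-1/2}\) times the standard measure. The
measures \(\mu_p=|\varpi|_p\) satisfy
\begin{equation}\label{eq:local-mass}
\sigma_p(F)=\mathfrak v_p\sum_{[\Lambda_p]}\frac1{\mu_p(\Aut\Lambda_p)},
\end{equation}
where the finite sum runs over the classes of Seifert lattices over \(\Z_p\)
belonging to \(F\).
\end{lemma}

\begin{proof}
Over an algebraic closure, any point of the fiber is conjugate to
\(z=\operatorname{diag}(z_1,\dots,z_g,1-z_1,\dots,1-z_g)\). Its stabilizer \(T\)
becomes the diagonal torus, with coordinates \(t_1,\dots,t_g\) and Lie algebra
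\(\mathfrak t\). Put
\[
\delta=\prod_i(2z_i-1)\prod_{i<j}(z_i-z_j)(z_i+z_j-1),
\qquad\text{so that}\qquad\delta^2=A(F)\disc F.
\]
The operator \(\operatorname{ad}z\) has determinant \(\pm\delta^2\) on
\(\mathfrak g/\mathfrak t\). The map \((z_1,\dots,z_g)\mapsto a\) has Jacobian
\(\pm\delta\). Hence \(\varphi\) is smooth along the fiber, and the form \(dz/da\) on
the fiber \(G/T\) equals \(\pm d\gamma/\varpi\), where
\[
\varpi=\delta^{-1}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_g}{t_g}.
\]
The Galois group acts on \(\delta\) and on the wedge product by the same sign, so
\(\varpi\) is defined over \(\Q\). The description of \(\mu_\infty\) follows from
\(|\delta|=\sqrt{D(F)}\).

By smoothness, \(\sigma_p(F)\) is the volume of the compact set
\(\varphi^{-1}(F)(\Z_p)\) for \(|dz/da|_p\). The \(G(\Z_p)\)-orbits in this set are
open, and the orbit of \(\Lambda_p\) has volume
\(\mathfrak v_p/\mu_p(\Aut\Lambda_p)\). This gives \eqref{eq:local-mass}.
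\end{proof}

For nondegenerate \(F\), let \(L(s,F)=\zeta_K(s)/\zeta_E(s)\), and let \(L_p\) be its
Euler factor at \(p\), evaluated at \(s=1\). For any \(F\in\Z_p^g\), put
\[
c_p(F)=\#\{\xi\in\F_p:f(\xi)=0\}-\#\{u\in\F_p:F(u)=0\},
\qquad
e_p(F)=\begin{cases}1,&p\mid\disc f,\\0,&p\nmid\disc f.\end{cases}
\]
Note that \(|c_p(F)|\le g\).

\begin{lemma}\label{lem:density}
Uniformly in \(p\) and \(F\in\Z_p^g\),
\begin{equation}\label{eq:density}
\sigma_p(F)=1+\frac{c_p(F)}p+O\Bigl(\frac{e_p(F)}p+\frac1{p^2}\Bigr).
\end{equation}
If \(F\) is nondegenerate and \(p\nmid2\disc f\), then
\(\sigma_p(F)=\mathfrak v_pL_p\), and the sum \eqref{eq:local-mass} has one term.
\end{lemma}

\begin{proof}
For bounded \(p\), \eqref{eq:density} follows from \eqref{eq:CGH}. Let \(p\) be odd,
and identify \(\CS\) with \(\mathfrak g\) over \(\F_p\). Centralizers of semisimple
elements of \(\mathfrak g\) are connected and reductive of rank \(g\). By Lang's
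theorem, the semisimple parts of the points of \(\varphi^{-1}(F)(\F_p)\) form a
single \(G(\F_p)\)-orbit. Let \(H\) be the centralizer of one of them. The Lie
algebra of \(H\) has \(p^{\dim H-g}\) nilpotent elements over \(\F_p\)
\cite{Springer}. Hence
\[
\#\varphi^{-1}(F)(\F_p)=\frac{\#G(\F_p)}{\#H(\F_p)}\,p^{\dim H-g}
=p^{n-g}\bigl(1+O(p^{-1})\bigr).
\]
With \eqref{eq:CGH}, this proves \eqref{eq:density} when \(e_p(F)=1\).

If \(e_p(F)=0\), the Jacobian computation in Lemma~\ref{lem:local-mass} shows that
\(\varphi\) is smooth along the fiber modulo \(p\). Here \(H\) is the norm-one torus,
and
\[
\#H(\F_p)=\frac{\#(\F_p[Z]/(f))^\times}{\#(\F_p[W]/(F))^\times}
=p^g\Bigl(1-\frac{c_p(F)}p+O(p^{-2})\Bigr).
\]
Hensel's lemma gives \(\sigma_p(F)=\mathfrak v_pp^g/\#H(\F_p)\). This proves
\eqref{eq:density}, and it equals \(\mathfrak v_pL_p\) for nondegenerate \(F\).
Finally, \(\Z_p[z]\) is \'etale over \(\Z_p\) in this case, so every \(\Lambda_p\) is
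free over it. The element \(\kappa\) in \eqref{eq:kappa} is then a unit, hence the
norm of a unit. So there is only one class.
\end{proof}

\begin{lemma}\label{lem:linear}
Fix \(a_1,\dots,a_{g-1}\). For every prime \(p\),
\[
\sum_{m\bmod p}c_p(F)=0,\qquad\sum_{m\bmod p}e_p(F)\le2g.
\]
\end{lemma}

\begin{proof}
For fixed \(\xi\) or \(u\), each of the conditions \(f(\xi)=0\) and \(F(u)=0\) is a
linear congruence in \(m\) with exactly one solution. Both terms of \(c_p(F)\)
therefore sum to \(p\). The discriminant of \(f\) is a polynomial in \(m\) of degree
\(2g-1\) with leading coefficient \(\pm(2g)^{2g}\). This gives the second bound for
\(p>2g\), and it is trivial for \(p\le2g\).
\end{proof}

\section{Class numbers of the norm-one torus}\label{sec:torus}

We now bound \(N(F)\) for a single nondegenerate \(F\in\CB\). In the case needed for
Theorem~\ref{thm:prime}, we evaluate it exactly.

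\subsection{Genera and volumes}
Let \(L^*\) be the leading Laurent coefficient of \(L(s,F)\) at \(s=1\), and define
\[
\CL(F):=L^*\prod_p\frac{\sigma_p(F)}{L_p}.
\]
The product converges absolutely by Lemma~\ref{lem:density}, and it is
\(\ll\prod_{p\mid\disc f}(1+O(p^{-1}))\ll\log X\). The function \(L(s,F)\) is a
product, over the field factors \(E_j\) of \(E\), of the zeta function of \(E_j\) or a
quadratic Hecke \(L\)-function of \(E_j\). All discriminants and conductors involved
are \(X^{O(1)}\). The leading coefficient of the \(j\)-th factor is therefore
\(\ll(\log X)^{[E_j:\Q]}\) (see \cite{Louboutin}). Thus
\begin{equation}\label{eq:crude}
\CL(F)\ll(\log X)^{g+1}.
\end{equation}

Give \(T(\A)\) the measure \(\mu=\mu_\infty\mu_f\), where \(\mu_f=\prod_pL_p\mu_p\).
Each \(E_j\) contributes to \(T\) a factor of one of two kinds. If \(K\) is a field
over \(E_j\), the factor is anisotropic and has Tamagawa number \(2\). Otherwise it is
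\(\operatorname{Res}_{E_j/\Q}\mathbb G_m\) and has Tamagawa number \(1\) \cite{Ono}.
For each factor of the second kind, let \(\gamma_j\in T(\R)\) be the scalar \(2\) in
that factor. Let \(\Gamma\subset T(\A)\) be generated by \(T(\Q)\) and the
\(\gamma_j\). This group is discrete and cocompact. The definition of the Tamagawa
measure gives
\begin{equation}\label{eq:tamagawa}
\mu(\Gamma\backslash T(\A))\asymp L^*,
\qquad\text{and}\qquad
\mu(T(\Q)\backslash T(\A))=2L^*\quad\text{if \(K\) is a field}.
\end{equation}

Two Seifert lattices lie in the same \emph{genus} if they are isomorphic over
\(\R\) and over every \(\Z_p\). They are then isomorphic over \(\Q\), by
\eqref{eq:kappa} and the Hasse norm theorem. The classes in the genus of
\(\Lambda\) therefore correspond to
\[
T(\Q)\backslash T(\A)/T(\R)U,\qquad U=\prod_p\Aut\Lambda_p.
\]
There are at most \(2^g\) classes over \(\R\). Summing over all collections of classes
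over the rings \(\Z_p\), Lemmas~\ref{lem:local-mass} and~\ref{lem:density} give
\begin{equation}\label{eq:global-mass}
\sum_{([\Lambda_p])_p}\frac{L^*}{\mu_f(U)}=\CL(F)\prod_{i=1}^g\zeta(2i).
\end{equation}

\subsection{Points of small height}
For \(t\in T(\A)\), put
\[
\|t\|=\sum_v\max(0,\log|t|_v),
\]
where \(v\) runs over the places of \(K\) and \(|\cdot|_v\) is the module of \(K_v\).
Then \(\|tt'\|\le\|t\|+\|t'\|\). Also \(\|t^{-1}\|=\|t\|\), because \(t^{-1}=\bar t\).
The function vanishes on compact subgroups. If \(K\) is a field and
\(\beta\in T(\Q)\), then \(\|\beta\|=2g\,h(\beta)\), where \(h\) is the absolute
logarithmic Weil height.

\begin{definition}\label{def:generic}
A nondegenerate \(F\in\CB\) is \emph{generic} if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item \(F\) is irreducible, and the Galois group of \(f\) contains a transposition
\((z_i,1-z_i)\);
\item the squarefree part of \(|A(F)|\) is at least \(X^{1/4}\).
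\end{enumerate}
\end{definition}

Condition (a) implies that \(K\) is a field.

\begin{lemma}\label{lem:height}
If \(F\) is generic and \(\beta\in T(\Q)\setminus\{\pm1\}\), then
\(\|\beta\|>\frac1{20}\log X\).
\end{lemma}

\begin{proof}
We have \(\beta\ne\bar\beta\), so \((\beta-\bar\beta)/(2z-1)\in E^\times\). By
\eqref{eq:A}, the rational number \(x=\Nm_{E/\Q}\bigl((\beta-\bar\beta)^2\bigr)\) lies
in \(A(F)\Q^{\times2}\). The squarefree part of \(|A(F)|\) therefore divides the
product of the numerator and denominator of \(x\). Hence
\[
\tfrac14\log X\le2h(x)\le4g\bigl(2h(\beta)+\log2\bigr)=4\|\beta\|+4g\log2,
\]
which gives the claim for large \(X\).
\end{proof}

\begin{proposition}\label{prop:pointwise}
For every nondegenerate \(F\in\CB\),
\begin{equation}\label{eq:pointwise-all}
N(F)\ll\sqrt{D(F)}\,\CL(F).
\end{equation}
If \(F\) is generic and \(\Sigma\) is a set of at most two primes dividing \(m\), then
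\begin{equation}\label{eq:pointwise-generic}
N(F)\ll\frac{\sqrt{D(F)}\,\CL(F)}{(\log X)^{r(F)}}
\prod_{p\in\Sigma}\frac{\log p}{\log X}.
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq:pointwise-all}, take \(\Sigma=\varnothing\) and \(\lambda=1\). For
\eqref{eq:pointwise-generic}, take \(\lambda=\frac1{40}\log X\). In both cases
\begin{equation}\label{eq:few}
\#\{\gamma\in\Gamma:\|\gamma\|\le2\lambda\}\ll1.
\end{equation}
In the second case this is Lemma~\ref{lem:height}. In the first case, write
\(\gamma=\beta\prod_j\gamma_j^{n_j}\) with \(\beta\in T(\Q)\). The product formula on
\(E_j\) gives \(n_j\ll1\), so \(\|\beta\|\ll1\). Northcott's theorem for algebraic
numbers of degree at most \(2g\) then leaves \(O(1)\) choices for \(\beta\).

Since \(\Nm_{E/\Q}w=\pm m\), each \(p\in\Sigma\) lies below a prime
\(\mathfrak q_p\mid w\). We have
\(\|\pi_{\mathfrak q_p}\|=\log\Nm\mathfrak q_p\le g\log p\). Fix a genus, and let
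\(H\subset T(\A)\) be generated by \(T(\R)U\) and the \(\pi_{\mathfrak q_p}\). By
Lemma~\ref{lem:S-equivalence}(i), the genus meets at most \([T(\A):\Gamma H]\)
classes of \(S\)-equivalence.

Let \(B=\{t\in H:\|t\|\le\lambda\}\). By \eqref{eq:few}, the map
\(B\to\Gamma\backslash\Gamma H\) has fibers of bounded size. With
\eqref{eq:tamagawa}, this gives
\[
[T(\A):\Gamma H]\ll L^*/\mu(B).
\]
The set \(B\) contains the pairwise disjoint sets
\[
\{t\in T(\R):\|t\|\le\lambda/2\}\cdot U\cdot\prod_{p\in\Sigma}\pi_{\mathfrak q_p}^{n_p},
\qquad0\le n_p\le\frac{\lambda}{4g\log p}.
\]
By Lemma~\ref{lem:local-mass},
\[
\mu(B)\gg D(F)^{-1/2}\lambda^{r(F)}\mu_f(U)\prod_{p\in\Sigma}\frac\lambda{\log p}.
\]
Summing over genera with \eqref{eq:global-mass} proves both bounds.
\end{proof}

\begin{proposition}\label{prop:exact}
If \(F\) is generic, \(r(F)=0\), and \(m\) is prime, then
\[
N(F)=\frac2{\pi^g}\prod_{i=1}^g\zeta(2i)\cdot\sqrt{D(F)}\,\CL(F).
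\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:S-equivalence}(ii), \(N(F)\) is the number of isomorphism classes
of lattices belonging to \(F\). The field \(K\) is a CM field. Class field theory
gives the exact sequence
\[
1\longrightarrow E^\times/\Nm K^\times\longrightarrow
\bigoplus_vE_v^\times/\Nm(K\otimes_EE_v)^\times\longrightarrow\{\pm1\}\longrightarrow1,
\]
in which each of the \(g\) real places contributes a group of order \(2\) that maps
onto \(\{\pm1\}\). So every collection \(([\Lambda_p])_p\) comes from a rational space
for exactly \(2^{g-1}\) classes over \(\R\). Each such space contains a lattice with
the given completions, since \(\Z_p[z]\) is self-dual for \eqref{eq:kappa} for almost
all \(p\). Each collection thus occurs in exactly \(2^{g-1}\) genera.

The group \(T(\R)U\) is compact, so it meets \(T(\Q)\) in \(\{\pm1\}\) by
Lemma~\ref{lem:height}. By \eqref{eq:tamagawa}, the number of classes in a genus is
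\[
\frac{2\,\mu(T(\Q)\backslash T(\A))}{\mu(T(\R)U)}
=\frac{4L^*\sqrt{D(F)}}{(2\pi)^g\mu_f(U)}.
\]
Now apply \eqref{eq:global-mass}.
\end{proof}

\section{Root counts and short Euler products}\label{sec:euler}

The goal of this section is to approximate \(\CL(F)\) by a product over very small
primes. The exceptional set must be small enough to be handled by the crude bound
\eqref{eq:crude}.

\begin{lemma}\label{lem:generic}
All but \(O(\#\CB\cdot X^{-1/(5g)})\) elements of \(\CB\) are generic. The number of
\(F\in\CB\) for which \(A(F)\) lies in a given class of \(\Q^\times/\Q^{\times2}\) is
\(O(\#\CB\cdot X^{-1/2})\).
\end{lemma}

\begin{proof}
For fixed \(a_1,\dots,a_{g-1}\), only \(O(1)\) values of \(m\) make \(F\) degenerate.
Moreover \(A(F)\) is an injective function of \(m\) and is \(O(X)\). Among the integers
of size \(O(X)\), there are \(O(X^{1/2})\) in any square class, and \(O(X^{5/8})\) with
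squarefree part less than \(X^{1/4}\). This proves the second assertion and
disposes of condition (b).

Condition (a) holds if \(F\) is irreducible modulo one prime and has the following
shape modulo another odd prime: it has \(g\) distinct roots \(u\), and \(1+4u\) is a
nonsquare for one of them and a nonzero square for the others. For \(p\) large in
terms of \(g\), each of these two shapes has density \(\gg1\) modulo \(p\). Put
\(Y=X^{1/(4g)}\), and for either shape count the primes \(p\le Y\) at which \(F\) has
that shape. Every side of \(\CB\) has length at least \(Y^4\). So this count has mean
\(\gg\pi(Y)\) and variance \(\ll\pi(Y)\) on \(\CB\). By Chebyshev's inequality it
vanishes for a proportion \(O(1/\pi(Y))\) of \(\CB\).
\end{proof}

For squarefree \(d\), put \(c_d(F)=\prod_{p\mid d}c_p(F)\). Put \(c_d(F)=0\) for other
\(d\).

\begin{lemma}[Large sieve]\label{lem:large-sieve}
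There is \(C_1=C_1(g)\ge1\) such that, for \(M\ge X^{C_1}\) and all \(\alpha_d\in\C\),
\[
\sum_{F\ \mathrm{generic}}\Bigl|\sum_{d\le M}\alpha_dc_d(F)\Bigr|^2
\ll\frac{\#\CB}{X^{1/2}}\,M(\log M)^{g^2}\sum_{d\le M}|\alpha_d|^2.
\]
\end{lemma}

\begin{proof}
Put \(S(F,F')=\sum_dc_d(F)c_d(F')e^{-d/M}\). By duality, it suffices to show that,
for each generic \(F\),
\begin{equation}\label{eq:row-sum}
\sum_{F'\ \mathrm{generic}}|S(F,F')|\ll\#\CB\cdot X^{-1/2}M(\log M)^{g^2}.
\end{equation}
Let \(\rho_F\) be the Artin representation induced from the quadratic character of
\(K/E\). It is the signed permutation representation on the pairs \(\{z_i,1-z_i\}\).
Its kernel cuts out the splitting field of \(f\), and its trace at Frobenius is
\(c_p(F)\) for \(p\nmid\disc f\). By Definition~\ref{def:generic}(a), its image
contains all sign changes and permutes the coordinates transitively. Hence
\(\rho_F\) is irreducible and self-dual.

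Suppose that \(\rho_{F'}\simeq\rho_F\). By \eqref{eq:A}, \(\sqrt{A(F')}\) then lies in
the splitting field of \(f\), so \(A(F')\) lies in one of \(O(1)\) square classes. By
Lemma~\ref{lem:generic} there are \(O(\#\CB\cdot X^{-1/2})\) such \(F'\). For each of
them, the bound \(|c_p|\le g\) gives \(S(F,F')\ll M(\log M)^{g^2}\).

Otherwise \(\rho_F\otimes\rho_{F'}\) has no invariant vector. By Mackey's formula it
is a sum of representations induced from characters, and none of these characters
is trivial. Thus \(L(s,\rho_F\otimes\rho_{F'})\) is a product of entire Hecke
\(L\)-functions, with conductor \(X^{O(1)}\). Comparing Euler factors gives
\[
\sum_dc_d(F)c_d(F')d^{-s}=L(s,\rho_F\otimes\rho_{F'})R(s).
\]
For \(\Re s\ge3/4\), the local factors of \(R\) are \(1+O(p^{-3/2})\) at primes dividing
neither discriminant, and \(O(1)\) at the others. So \(R\) is holomorphic and
\(\ll X\) there. Mellin inversion and the convexity bound on \(\Re s=3/4\) give
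\(S(F,F')\ll X^{O(1)}M^{3/4}\). This is \(O(X^{-1/2}M)\) if \(C_1\) is large, and
\eqref{eq:row-sum} follows.
\end{proof}

From now on, put \(y=(\log X)^{2g+4}\).

\begin{proposition}\label{prop:short}
There is a set \(\CE\subset\CB\) with \(\#\CE\ll\#\CB\,(\log X)^{-2g-2}\) such that
every \(F\in\CB\setminus\CE\) is generic and satisfies
\[
\CL(F)=\Bigl(1+O\Bigl(\frac1{\log X}\Bigr)\Bigr)\prod_{p\le y}\sigma_p(F).
\]
\end{proposition}

\begin{proof}
Place the nongeneric polynomials in \(\CE\), using Lemma~\ref{lem:generic}. We show
that, after enlarging \(\CE\), the series \(\sum_{p>y}c_p(F)/p\) converges and is
\(O(1/\log X)\). Its convergence implies that \(\prod_pL_p=L(1,F)\), so that
\(\CL(F)=\prod_p\sigma_p(F)\). The proposition then follows from
\eqref{eq:density}, since \(\sum_{p>y}e_p(F)/p\ll(\log X)/y\).

\smallskip\noindent\emph{1. The range \(y<p\le X^{1/4}\).}
By Lemma~\ref{lem:linear}, the mean of \(c_p(F)c_{p'}(F)\) over \(|m|\le X\) is
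\(O(pp'/X)\) for \(p\ne p'\). The sum over this range therefore has mean square
\(O(1/y)\) on \(\CB\). It exceeds \(1/\log X\) in absolute value for a proportion
\(O((\log X)^{-2g-2})\) of \(\CB\).

\smallskip\noindent\emph{2. The intermediate range.}
For \(Y\ge X^{1/4}\), put \(S_Y(F)=\sum_{Y<p\le2Y}c_p(F)/p\). Fix an integer
\(l\ge4C_1\). Then
\[
S_Y(F)^l=l!\sum_d\frac{c_d(F)}d+O(Y^{-1}),
\]
where \(d\) runs over the products of \(l\) distinct primes in \((Y,2Y]\).
Lemma~\ref{lem:large-sieve} with \(M=(2Y)^l\) gives
\[
\sum_{F\ \mathrm{generic}}|S_Y(F)|^{2l}\ll\#\CB\cdot X^{-1/2}(\log Y)^{g^2}.
\]
Hence \(|S_Y(F)|\le(\log Y)^{-2}\) with \(O(\#\CB\cdot X^{-1/2}(\log Y)^{g^2+4l})\)
generic exceptions. Put \(\theta=1/(4(g^2+4l+1))\), and apply this to every
\(Y=2^jX^{1/4}\le\exp(X^\theta)\) with \(j\ge0\). There are
\(O(\#\CB\cdot X^{-1/4})\) exceptions in all. For the remaining \(F\), the sum of these
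\(|S_Y(F)|\) is \(O(1/\log X)\).

\smallskip\noindent\emph{3. The tail.}
The remaining primes exceed \(\exp(X^\theta)\). The effective Chebotarev theorem
\cite{LO} for \(K/E\) gives, for \(x\ge\exp(X^\theta)\),
\[
\sum_{p\le x}c_p(F)\ll x^{\beta_0}+x\exp(-c\sqrt{\log x}),
\]
where \(c=c(g)>0\) and \(\beta_0\) is the exceptional zero of \(\zeta_K\), if there is
one. By \cite[Lemma~8]{Stark}, either \(1-\beta_0\gg1/\log X\), or \(\beta_0\) is a zero
of the zeta function of a quadratic subfield of \(K\). With Siegel's theorem, we get
\(1-\beta_0\gg X^{-\theta/2}\ge(\log x)^{-1/2}\) in both cases. The first term is
thus absorbed by the second, after decreasing \(c\). By partial summation, the tail
converges and is \(O(1/\log X)\).
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We now average Proposition~\ref{prop:pointwise} over \(m\). By \eqref{eq:density},
there is \(C_2=C_2(g)\) such that the functions
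\[
\psi_p(F)=\exp\Bigl(\frac{c_p(F)+C_2e_p(F)}p\Bigr),
\qquad\Psi_Y(F)=\prod_{p\le Y}\psi_p(F)
\]
satisfy \(\prod_{p\le Y}\sigma_p(F)\ll\Psi_Y(F)\) for all \(Y\). Put
\(y_0=\frac1{10}\log X\) and \(v=X^{1/10}\). Since \(\sum_{y_0<p\le y}1/p\ll1\),
Proposition~\ref{prop:short} gives
\begin{equation}\label{eq:majorant}
\CL(F)\ll\Psi_{y_0}(F)\qquad(F\in\CB\setminus\CE).
\end{equation}

\begin{lemma}\label{lem:sieve}
Fix \(a_1,\dots,a_{g-1}\). Let \(Y\le y_0\), \(j\in\{1,2\}\), and \(2\le u\le v\). Let
\(d\) be a product of at most two distinct primes less than \(v\). Then
\[
\sum_m\Psi_Y(F)^j\ll\frac X{d\log u},
\]
where \(m\) runs over the multiples of \(d\) in \([-X,X]\) that have no prime factor
\(p<u\) with \(p\nmid d\).
\end{lemma}

\begin{proof}
The factors \(\psi_p\) with \(p\mid d\) are bounded, and we discard them. The others
depend only on \(m\) modulo \(Q=\prod_{p\le Y,\,p\nmid d}p\le X^{1/5}\). Each class
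modulo \(dQ\) contains \(\asymp X/(dQ)\ge X^{3/5}\) integers of \([-X,X]\). By the upper
bound sieve \cite[Theorem~2.2]{HR}, the number of these that occur in the sum is
\[
\ll\frac X{dQ}\prod_{Y<p<u,\ p\nmid d}\Bigl(1-\frac1p\Bigr).
\]
We have \(\psi_p^j=1+j(c_p+C_2e_p)/p+O(p^{-2})\). Lemma~\ref{lem:linear} therefore
gives
\[
\frac1p\sum_{m\bmod p}\psi_p(F)^j=1+O(p^{-2}),\qquad
\frac1p\sum_{\substack{m\bmod p\\m\not\equiv0}}\psi_p(F)^j=1-\frac1p+O(p^{-2}).
\]
Sum over the classes modulo \(Q\), using the second formula for \(p<u\) and the first
for \(p\ge u\). The result is \(\ll(X/d)\prod_{p<u}(1-1/p)\ll X/(d\log u)\).
\end{proof}

\begin{proposition}\label{prop:upper}
For \(0\le r\le g\),
\begin{equation}\label{eq:upper-r}
\sum_{F\in\CB,\ r(F)=r}N(F)\ll\frac{\sV(\bX)}{(\log X)^{r+1}}.
\end{equation}
For \(0<\eta\le1/20\), the \(F\in\CB\) for which \(m\) has a prime factor
\(p\le X^\eta\) contribute \(O\bigl(\eta\log(1/\eta)\sV(\bX)/\log X\bigr)\) to
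\(N(\bX)\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:size}, \eqref{eq:crude}, and \eqref{eq:pointwise-all}, the set
\(\CE\) contributes \(O(\sV(\bX)(\log X)^{-g-1})\). This is acceptable for
\eqref{eq:upper-r}. It is also acceptable for the second assertion, which is
vacuous unless \(\eta\ge\log2/\log X\).

For \(m\ne0\), let \(\Sigma(m)\) consist of the two smallest primes \(p<v\) dividing
\(m\), or of all such primes if there are fewer than two. Put
\(\vartheta(m)=\prod_{p\in\Sigma(m)}(\log p/\log X)\). For \(F\notin\CE\),
Lemma~\ref{lem:size}, \eqref{eq:pointwise-generic}, and \eqref{eq:majorant} give
\[
N(F)\ll\frac{\sV(\bX)}{\#\CB}\cdot\frac{\Psi_{y_0}(F)\vartheta(m)}{(\log X)^{r(F)}}.
\]
Fix \(a_1,\dots,a_{g-1}\), and split the sum over \(m\) according to whether
\(\Sigma(m)\) is \(\varnothing\), \(\{p_1\}\), or \(\{p_1<p_2\}\). Apply
Lemma~\ref{lem:sieve} with \((d,u)=(1,v)\), \((p_1,v)\), and \((p_1p_2,p_2)\),
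respectively. We obtain
\begin{equation}\label{eq:three-terms}
\sum_{0<|m|\le X}\Psi_{y_0}(F)\vartheta(m)\ll\frac X{\log X}
+\frac X{(\log X)^2}\sum_{p_1<v}\frac{\log p_1}{p_1}
+\frac X{(\log X)^2}\sum_{p_2<v}\frac1{p_2}\sum_{p_1<p_2}\frac{\log p_1}{p_1}.
\end{equation}
Each term is \(O(X/\log X)\) by Mertens' estimates. Summing over
\(a_1,\dots,a_{g-1}\) proves \eqref{eq:upper-r}.

If \(m\) has a prime factor at most \(X^\eta\), the first term of
\eqref{eq:three-terms} is absent, and \(p_1\le X^\eta\) in the other two. Their sum is
then
\[
\ll\frac X{(\log X)^2}\Bigl(\eta\log X+\sum_{p_2<v}\frac{\min(\log p_2,\eta\log X)}{p_2}\Bigr)
\ll\eta\log(1/\eta)\frac X{\log X}.\qedhere
\]
\end{proof}

\section{Application to prime leading coefficients}\label{sec:prime}

It remains to average Proposition~\ref{prop:exact} over prime \(m\). Let
\(\CB^{\mathrm{pr}}\) be the set of \(F\in\CB\) for which \(m\) is a positive prime, so
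that \(\#\CB^{\mathrm{pr}}\asymp\#\CB/\log X\). Write \(\mathbb E\) for the mean over
\(\CB^{\mathrm{pr}}\). For a fixed large \(Y\), put
\(\CL_Y=\prod_{p\le Y}\sigma_p\). In this section \(o(\cdot)\) refers to \(X\to\infty\)
with \(Y\) fixed, uniformly in admissible \(\bX\).

\subsection{Reduction to finitely many primes}

\begin{lemma}\label{lem:truncate}
One has \(\mathbb E\bigl(\mathbf 1_{F\notin\CE}\,|\CL(F)-\CL_Y(F)|\bigr)\ll Y^{-1/8}+o(1)\).
\end{lemma}

\begin{proof}
Put \(\Theta=\sum_{Y<p\le y}\log\sigma_p\). By \eqref{eq:density},
\[
\Theta=\sum_{Y<p\le y}\frac{c_p}p+O\Bigl(\frac1Y+\sum_{Y<p\le y}\frac{e_p}p\Bigr).
\]
By Lemma~\ref{lem:linear}, the means of \(c_p\) and \(e_p\) over the nonzero classes
\(m\bmod p\) are \(O(1/p)\). The Siegel--Walfisz theorem applies to moduli up to
\(y^2\). For distinct \(p,p'\le y\), it gives
\[
\mathbb E\,e_p\ll\frac1p,\qquad\mathbb E\,c_pc_{p'}\ll\frac1{pp'}+\frac1{\log X}.
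\]
Hence \(\mathbb E|\Theta|\ll Y^{-1/2}+o(1)\). So \(|\Theta|>Y^{-1/4}\) holds for a
proportion \(O(Y^{-1/4})+o(1)\) of \(\CB^{\mathrm{pr}}\).

Both \(\CL_Y\) and \(\mathbf 1_{F\notin\CE}\CL\) have mean square \(O(1)\). This follows
from \eqref{eq:majorant} and Lemma~\ref{lem:sieve} with \(j=2\) and \((d,u)=(1,v)\).
The primes \(m<v\) are negligible here, since the majorants are \(O(\log X)\). By the
Cauchy--Schwarz inequality, the \(F\) with \(|\Theta|>Y^{-1/4}\) contribute
\(O(Y^{-1/8})+o(1)\). For the other \(F\notin\CE\), Proposition~\ref{prop:short} gives
\(\CL=(1+O(Y^{-1/4})+o(1))\CL_Y\).
\end{proof}

\begin{lemma}\label{lem:main-term}
One has
\[
\sum_{F\in\CB^{\mathrm{pr}}\cap\Omega(\bX)}\sqrt{D(F)}\,\CL_Y(F)
=\prod_{p\le Y}\frac{\nu_p}{1-p^{-1}}\cdot\frac1{\log X}\int_{\Omega(\bX)}\sqrt{D(F)}\,da
+o\Bigl(\frac{\sV(\bX)}{\log X}\Bigr).
\]
Moreover, \(\nu_p>0\) and \(\nu_p/(1-p^{-1})=1+O(p^{-2})\).
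\end{lemma}

\begin{proof}
The set \(\Omega(\bX)\) lies in the half-space \(m>0\) and is semialgebraic of bounded
complexity. On each line parallel to a coordinate axis, the function
\(\mathbf 1_{\Omega(\bX)}\sqrt D\) is therefore piecewise monotone with \(O(1)\)
pieces. By Lemma~\ref{lem:size}, its variation on such a line is
\(O(\sV(\bX)/\#\CB)\).

Fix a modulus \(Q\) and a class \(b\in(\Z/Q\Z)^g\) with \(b_g\) a unit. Uniformly for
\(x\le X\), there are \(x/(\phi(Q)\log X)+o(X/\log X)\) primes \(m\le x\) congruent to
\(b_g\). Apply partial summation first in \(m\) and then in each of the other
coordinates. Since every \(X_i\) tends to infinity, we get
\[
\sum_{\substack{F\in\CB^{\mathrm{pr}}\cap\Omega(\bX)\\a\equiv b\ (Q)}}\sqrt{D(F)}
=\frac1{Q^{g-1}\phi(Q)\log X}\int_{\Omega(\bX)}\sqrt{D(F)}\,da
+o\Bigl(\frac{\sV(\bX)}{\log X}\Bigr).
\]
The finitely many primes \(m\mid Q\) are negligible. The function \(\CL_Y\) is
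continuous on \(\prod_{p\le Y}\Z_p^g\), so it is a uniform limit of periodic
functions. It may therefore be replaced by its mean over the set where \(m\) is a
unit. Since \(m=\det P\), the definition of \(\sigma_p\) gives
\[
\int_{\Z_p^{g-1}\times\Z_p^\times}\sigma_p(F)\,da=\nu_p.
\]
This proves the formula. Inserting \eqref{eq:density} in the last integral and
using Lemma~\ref{lem:linear} gives \(\nu_p=1-p^{-1}+O(p^{-2})\). Finally \(\nu_p>0\),
because a block sum of \(g\) copies of
\(\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)\) is a Seifert matrix of
determinant \(1\).
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Proposition~\ref{prop:upper} and its proof, the polynomials with \(r(F)\ge1\) or
\(F\in\CE\) contribute \(O(\sV(\bX)/(\log X)^2)\). The remaining polynomials with
\(|m|\) prime form the set \((\CB^{\mathrm{pr}}\cap\Omega(\bX))\setminus\CE\), and
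Proposition~\ref{prop:exact} applies to each of them. By Lemmas~\ref{lem:size}
and~\ref{lem:truncate}, replacing \(\CL\) by \(\CL_Y\) changes the sum by
\((O(Y^{-1/8})+o(1))\sV(\bX)/\log X\). Since \(\CL_Y\) is bounded for fixed \(Y\), we
may then restore the elements of \(\CE\) at a cost of \(o(\sV(\bX)/\log X)\).

Now apply Lemma~\ref{lem:main-term}, let \(X\to\infty\), and then let \(Y\to\infty\).
The infinite product converges to a positive number by the same lemma, and the
integral is \(\asymp\sV(\bX)\) by Lemma~\ref{lem:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:typical}]
Summing \eqref{eq:upper-r} over \(r\) gives \(N(\bX)\ll\sV(\bX)/\log X\).
Theorem~\ref{thm:prime} gives the matching lower bound. By \eqref{eq:alexander},
the largest absolute value of a coefficient of \(\Delta\) is
\(\asymp\max_i|a_i|\). The last assertion of the theorem therefore follows from the
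case \(X_1=\dots=X_g\), in which \(\sV(\bX)=X^{2g-1/2}\). The corollary follows on
dividing the bounds of Proposition~\ref{prop:upper} by the lower bound for
\(N(\bX)\).
\end{proof}

\begin{remark}
For \(g=1\), the equation \(\det P=0\) has \(p^2+p\) solutions among the \(p^3\) matrices
over \(\F_p\). Hence \(\nu_p/(1-p^{-1})=1-1/(p(p-1))\). The integral in
Theorem~\ref{thm:prime} is \(\int_{1/4}^X\sqrt{4m-1}\,dm\sim\frac43X^{3/2}\), so
\[
N^{\mathrm{pr}}(X)\sim\frac{4\pi}9\prod_p\Bigl(1-\frac1{p(p-1)}\Bigr)\frac{X^{3/2}}{\log X}.
\]
This agrees with the constant found in \cite{MillerXiao}.
\end{remark}

\end{document}
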